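\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{result}{Result}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\sder}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Supersymmetric Solutions of Arbitrary Causal Type\\[2mm]
in $N=2$, $D=4$ Gauged Supergravity}
\vskip 15mm
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{center}{\bf Abstract}\end{center}
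{\small The known classification of BPS solutions of minimal gauged
supergravity in four dimensions applies where the Killing vector $V$ built from
the Killing spinor is timelike, or null on an open set. We extend it to all
points, by writing the BPS equations in a form that stays regular when $V$
changes causal character. For any smooth solution, the set on which $V$ is null
consists of degenerate Killing horizons and of string points of finite
multiplicity; evanescent ergosurfaces do not exist. All analytic solutions are
obtained, near any point, from one set of unconstrained data. Finally, we show
that the timelike and lightlike classes do not exhaust the smooth solutions.
Any analytic lightlike solution can be deformed locally so that $V$ stays null
on a prescribed closed set of wave fronts and becomes timelike everywhere else.
In particular there are smooth BPS solutions consisting of a timelike slab
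between two regions of exact AdS$_4$.}
\end{titlepage}

\section{Introduction}

A Killing spinor of $N=2$ supergravity in four dimensions determines a Killing
vector $V$ that is nowhere spacelike. Since Tod's work on the ungauged theory
\cite{Tod}, BPS solutions have been classified by treating timelike and
lightlike $V$ as separate cases. For minimal gauged supergravity this was done
by Caldarelli and Klemm \cite{CK}. They reduced the timelike case to nonlinear
equations in three variables, and found AdS travelling waves in the lightlike
case. Both cases were studied further in \cite{CCKM}. The lightlike class was
completed in \cite{CCKMR}, where a second family, describing waves on bubbles
of nothing, was discovered. The same division underlies the extensions to
matter-coupled theories \cite{CKMZ,KZ,MO}.

These results describe an open dense subset of spacetime. They do not apply at
the boundary of the set $\cN$ on which $V$ is null, because there the timelike
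form of the metric is singular and the lightlike form is unavailable. Such
points occur in simple examples. They include black hole horizons, and in the
Kundt solutions of \cite{CCKM} the set $\cN$ has codimension two. Killing
spinors of AdS whose current changes causal type are discussed in \cite{HZ},
and the uniqueness theorem \cite{CRT} for the ungauged theory excludes null
orbits outside the horizon by hypothesis. In five dimensions $V$ can become
null on a timelike hypersurface, called an evanescent ergosurface, and Niehoff
and Reall have extended the classification across such surfaces \cite{NR}. To
our knowledge there is no general analysis of $\cN$ in four dimensions, and it
has not been decided whether a connected smooth solution can be timelike on one
open set and lightlike on another.

Here we remove the assumption on the causal character of $V$. We derive
equations that hold near every point of every smooth solution, determine the
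local structure of $\cN$, and parametrize all analytic solutions by free data.
We then prove that smooth solutions of mixed type exist. They depend on
arbitrary functions and on an arbitrary closed subset of the real line.

Three ideas are taken from earlier work. The use of analytic data on a timelike
hypersurface follows \cite{NR}, and the propagation of the spinor follows the
treatment of parallel and Killing spinors in \cite{AMM,BLL,CS}. The analysis of
zeros adapts the method of Carleman and of Hartman and Wintner \cite{HW}. The
mixed solutions were suggested by the Curzon metric, a static vacuum metric
without supersymmetry that can be joined to flat space across a null
hypersurface \cite{SS}.

In section \ref{sugra} we write the Killing spinor equation in matrix form, and
in section \ref{regular} we reduce it to the space of orbits of $V$. Section
\ref{nullset} deals with the null set. The general analytic solution is
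constructed in section \ref{analytic}, and the mixed solutions in section
\ref{mixed}. Section \ref{final} contains some comments and open problems. Our
spinor conventions and an auxiliary estimate are given in the appendices.

\section{$N=2$, $D=4$ Gauged Supergravity}\label{sugra}

The bosonic fields are a metric of signature $(-,+,+,+)$ and a gauge field with
$\cF=\dd\cA$. They obey $\nabla^\mu\cF_{\mu\nu}=0$ and
\begin{equation}
E_{\mu\nu}\equiv R_{\mu\nu}+\frac3{\ell^2}g_{\mu\nu}
-2\cF_{\mu\rho}\cF_\nu{}^\rho+\frac12\cF^2g_{\mu\nu}=0\,.
\end{equation}
A solution is BPS if it has a nonzero Dirac spinor satisfying
\begin{equation}
\sder_\mu\epsilon\equiv\Big(\nabla_\mu-\frac i\ell\cA_\mu+\frac1{2\ell}\Gamma_\mu
+\frac i4\cF_{ab}\Gamma^{ab}\Gamma_\mu\Big)\epsilon=0\,.\label{kse}
\end{equation}
Spacetime is connected and all fields are smooth. We shall use the contracted
integrability condition of \cite[appendix E]{CK}: if the Maxwell equations
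hold, then
\begin{equation}
\Gamma^\mu[\sder_\mu,\sder_\nu]=C_*\,E_{\nu\alpha}\Gamma^\alpha\label{contr}
\end{equation}
as an identity between matrices, with $C_*$ a nonzero constant. It implies that
the Einstein equations follow from (\ref{kse}) and the Maxwell equations
wherever $V$ is timelike.

\subsection{The Killing Spinor Equation in Matrix Form}

We collect a null coframe, the spin connection and the Maxwell field into
\begin{equation}
\theta=\mat nm{\bar m}l,\qquad\Omega\in sl(2,\mathbb C)\,,\qquad
\phi=\mat{\phi_1}{\phi_2}{\phi_0}{-\phi_1}.
\end{equation}
Here $n$ and $l$ are real one-forms, $\dd s^2=-\det\theta=-nl+m\bar m$, and
$\Omega$ is fixed by the vanishing of the torsion,
\begin{equation}
T\equiv\dd\theta+\Omega\wedge\theta-\theta\wedge\Omega^\dagger=0\,.\label{torsion}
\end{equation}
The field strength is $\cF=-\im\cH$, where
\begin{equation}
\cH=\phi_0\,n\wedge m-\phi_1(n\wedge l-m\wedge\bar m)+\phi_2\,l\wedge\bar m
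\label{H}
\end{equation}
is self-dual. The Maxwell equations read $\dd\re\cH=0$.

The spinor $\epsilon$ is equivalent to a complex $2\times2$ matrix $\Psi$. Put
$\lambda=1/(2\ell)$ and $J=i\sigma_2$, with $\sigma_i$ the Pauli matrices. As
shown in appendix \ref{conv}, (\ref{kse}) becomes
\begin{equation}
\dd\Psi+\Omega\Psi-2i\lambda\cA\,\Psi\sigma_3
=\lambda\,\theta J\bar\Psi\sigma_1-\phi\,\theta J\bar\Psi J\,.\label{mkse}
\end{equation}
Up to constant normalization, the vector bilinear $V$ is given by the first of
the relations
\begin{equation}
\theta(V)=\Psi\Psi^\dagger\,,\qquad w=\det\Psi\,,\qquad V^2=-|w|^2\,.
\end{equation}
The complex function $w$ combines the scalar and pseudo-scalar bilinears, and
$\cN=\{w=0\}$. A Killing spinor has no zeros, so neither has $V$.

\subsection{Invariance of the Fields}

For a $2\times2$ matrix $M$ let $\tilde M$ be the adjugate, so that
$M\tilde M=\det M$ and $M^TJ=J\tilde M$. Equation (\ref{mkse}) gives
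\begin{equation}
\dd(\Psi\Psi^\dagger)+\Omega\Psi\Psi^\dagger+\Psi\Psi^\dagger\Omega^\dagger
=Q\theta+\theta Q^\dagger\,,\qquad
Q=\bar w\phi+\lambda\Psi\sigma_3\tilde\Psi\,.\label{DV}
\end{equation}
Since $Q$ is traceless, $V$ is Killing. In a frame invariant under $V$,
(\ref{DV}) turns the contraction of the torsion with $V$ into
\begin{equation}
i_VT=(\Omega(V)-Q)\,\theta+\theta\,(\Omega(V)-Q)^\dagger\,,\label{iVT}
\end{equation}
so that $\Omega(V)=Q$. The contraction of (\ref{mkse}) with $V$ is then
\begin{equation}
V(\Psi)=2i\lambda\,\big(\cA(V)-\im w\big)\Psi\sigma_3\,.\label{VPsi}
\end{equation}
We choose the gauge $\cA(V)=\im w$, in which $\Psi$ is invariant. Multiplying
(\ref{mkse}) by $\tilde\Psi$ and taking the trace gives
\begin{equation}
\dd w=\lambda Z+i_V\cH\,,\label{dw}
\end{equation}
where the real one-form $Z/2$ is dual to the vector with components
$\Psi\sigma_3\Psi^\dagger$. Hence $i_V\cF=-\dd\im w$, and $\cA$ and $\phi$ are
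invariant as well. None of these steps requires $w\neq0$.

\section{The Regular BPS Equations}\label{regular}

\subsection{An Adapted Frame}

We work near an arbitrary point, and denote by $\cB$ the three-dimensional
local space of orbits of $V$. Choose an invariant null one-form $n$ with
$n(V)=1$, and define $l=-2V^\flat-|w|^2n$. This form is null and completes,
together with an invariant $m$, a null coframe in which
$\theta(V)=\diag(1,|w|^2)$. The forms $m$ and
\begin{equation}
k=l-|w|^2n=-2V^\flat-2|w|^2n\,,\qquad a=\cA-\im w\;n
\end{equation}
are invariant and annihilate $V$, so they are forms on $\cB$. So is $\dd n$.
The triple $(k,m,\bar m)$ is a coframe on $\cB$, and on $\cN$ the kernel of $k$
is $V^\perp$.

The first row of $\Psi$ is a unit vector, and the second row is orthogonal to
it. Therefore
\begin{equation}
\Psi=\mat100wU\,,\label{PsiU}
\end{equation}
where $U$ is the $\mathrm{SU}(2)$ matrix with the same first row as $\Psi$.
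The point of this decomposition is that $U$ is smooth at the zeros of $w$. We
define
\begin{equation}
s=U\sigma_3U^{-1}=\mat\kappa\mu{\bar\mu}{-\kappa},\qquad
\Xi=\dd U\,U^{-1}-2i\lambda a\,s=\mat{i\omega}\psi{-\bar\psi}{-i\omega}.
\label{sXi}
\end{equation}
Then $\kappa^2+|\mu|^2=1$, and $\dd s=[\Xi,s]$ reads
\begin{equation}
\dd\kappa=2\re(\bar\mu\psi)\,,\qquad\dd\mu=2i\omega\mu-2\kappa\psi\,.\label{ds}
\end{equation}

\subsection{Reduction to the Orbit Space}

Write the spin connection as
\begin{equation}
\Omega=Q\,n+\hat\Omega\,,\qquad\hat\Omega=\mat\gamma\chi\rho{-\gamma},
\label{Omega}
\end{equation}
with $\gamma,\chi,\rho$ one-forms on $\cB$. By (\ref{VPsi}), the part of
(\ref{mkse}) along $n$ is satisfied. With $D=\diag(1,w)$ and
$\bar U=JUJ^{-1}$, the rest is
\begin{equation}
\dd D+\hat\Omega D+D\,\Xi=\lambda\Theta s+\phi\,\Theta\,,\qquad
\Theta=\mat0m{\bar w\bar m}k.
\end{equation}
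The first column determines
\begin{equation}
\gamma=-i\omega+\lambda\bar\mu\,m+\bar w\phi_2\,\bar m\,,\qquad
\rho=w\bar\psi+\lambda\bar\mu\,k+\bar w(\lambda\kappa-\phi_1)\,\bar m\,,
\label{gammarho}
\end{equation}
and the second column becomes
\begin{align}
\psi&=-w\chi+(\phi_1-\lambda\kappa)\,m+\phi_2\,k\,,\label{R1}\\
\dd w&=\lambda Z+\phi_0\,m-\phi_1\,k+|w|^2\phi_2\,\bar m\,,\qquad
Z=-\kappa k+2\re(\bar\mu w\,m)\,.\label{R2}
\end{align}
By (\ref{iVT}), $i_VT=0$. The remaining torsion equations are
\begin{gather*}
\dd n=-\chi\wedge\bar m-\bar\chi\wedge m\,,\qquad
\dd m=-(\gamma-\bar\gamma)\wedge m-\chi\wedge k\,,\\
\dd k+|w|^2\dd n=(\gamma+\bar\gamma)\wedge k-\rho\wedge m-\bar\rho\wedge\bar m\,.
\end{gather*}
Inserting (\ref{gammarho}) and (\ref{R1}), and setting
$\Pi=\lambda\mu+\bar w\phi_2$, we obtain
\begin{align}
\dd n&=-\chi\wedge\bar m-\bar\chi\wedge m\,,\label{R3}\\
\dd m&=2i\omega\wedge m+(\lambda\mu-\bar w\phi_2)\,\bar m\wedge m-\chi\wedge k\,,
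\label{R4}\\
\dd k&=4\re(\bar\Pi m)\wedge k
+4i\im\big[\bar w(\phi_1-\lambda\kappa)\big]\,\bar m\wedge m-2|w|^2\dd n\,.
\label{R5}
\end{align}
Finally, (\ref{H}) and (\ref{R2}) give
\begin{equation}
\cH=n\wedge(\dd w-\lambda Z)+\phi_1\,m\wedge\bar m+\phi_2\,k\wedge\bar m\,,
\label{H2}
\end{equation}
so that $\dd\cA=-\im\cH$ is equivalent to
\begin{equation}
\dd a+\im w\;\dd n=-\im(\phi_1\,m\wedge\bar m+\phi_2\,k\wedge\bar m)\,.\label{R6}
\end{equation}

The argument can be reversed. Given a solution of (\ref{R1})--(\ref{R5}) and
(\ref{R6}), define $\Omega$ by (\ref{Omega}) and (\ref{gammarho}). Then
(\ref{mkse}) holds. Its consequence (\ref{iVT}) gives $i_VT=0$, and
(\ref{R3})--(\ref{R5}) give the rest of (\ref{torsion}). This proves

\begin{result}\label{res1}
Near every point, a smooth BPS solution has the form
\begin{equation}
\dd s^2=-n\,(k+|w|^2n)+m\bar m\,,\qquad\cA=\im w\;n+a\,,
\end{equation}
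with Killing spinor (\ref{PsiU}), where (\ref{R1})--(\ref{R5}) and (\ref{R6})
hold. Conversely, any configuration of this form admits a Killing spinor. If
also $\dd\re\cH=0$, it solves all field equations on the closure of the set
$w\neq0$.
\end{result}

In the interior of $\cN$ one component of the Einstein equations has to be
added, as in \cite{CK}.

\section{The Null Set}\label{nullset}

\subsection{A Cauchy--Riemann Inequality}

Let $e_1,e_2$ be the vector fields on $\cB$ that span $\ker k$ and are dual to
$\re m$ and $\im m$, and let $X=(e_1-ie_2)/2$. Equation (\ref{R2}) contains
\begin{equation}
\bar Xw=\lambda\mu\,\bar w+|w|^2\phi_2\,.
\end{equation}
If $\ker k$ were integrable, $w$ would be a pseudo-holomorphic function on its
leaves. In general it is not integrable, but by (\ref{R5}) the obstruction is
itself of order $w$. We show that this is enough.

Fix $p\in\cB$ with $w(p)=0$. The integral curves through $p$ of the vector
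fields $\zeta^1e_1+\zeta^2e_2$, with $\zeta^j$ constant, sweep out a small
embedded disc $\Delta_p$ with coordinates $\zeta^j$. On this disc write
$k=k_j\dd\zeta^j$. The radial field $R=\zeta^j\p_j$ lies in $\ker k$, hence
$\mathcal L_Rk=i_R\dd k$. For the function $Y(t)=t\,k_j(t\zeta)$, equation
(\ref{R5}) therefore gives
\begin{equation}
|Y'(t)|\le C|\zeta|\,\big(|Y(t)|+|w(t\zeta)|\big)\,,\qquad Y(0)=0\,.
\end{equation}
Here and below $C$ denotes a constant that may change from line to line. By
Gronwall's inequality, $|k_j(\zeta)|\le C|\zeta|\max_{0\le t\le1}|w(t\zeta)|$.

Choose an isothermal coordinate $\eta=\zeta^1+i\zeta^2+O(|\zeta|^2)$, so that
$m$ is proportional to $\dd\eta$ on $\Delta_p$. Near the origin $|\eta|$
increases along the rays. With $M(r)$ the maximum of $|w|$ on $|\eta|\le r$, we
get
\begin{equation}
|k_j|\le C|\eta|\,M(|\eta|)\,,\qquad|\p_{\bar\eta}w|\le C\,M(|\eta|)\,,
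\label{CR}
\end{equation}
where the second inequality follows by pulling back (\ref{R2}). As we prove in
appendix \ref{dbar}, it leaves only two possibilities on $\Delta_p$ near $p$:
\begin{equation}
w\equiv0\qquad\text{or}\qquad w=w_\nu\,\eta^\nu+O(|\eta|^{\nu+1})\,,\quad
w_\nu\neq0\,,\quad\nu\ge1\,.\label{alt}
\end{equation}

\subsection{Fronts and Strings}

In the first case $k$ also vanishes on $\Delta_p$, by (\ref{CR}). The disc then
lifts to a null hypersurface with normal $V$. This is a Killing horizon, and it
is degenerate because $\dd|w|^2=0$ on it. We call such a hypersurface a
\emph{front}, a name which includes the wave fronts of the lightlike
solutions. All derivatives of $w$ along $e_1$ and $e_2$ vanish on a front.

In the second case we call $p$ a \emph{string point} of multiplicity $\nu$.
Take coordinates $(\eta,\xi)$ on $\cB$ in which the disc is $\xi=0$, and let
$I_j$ be the set of functions that are $O(|\eta|^j)$ on the disc. By
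(\ref{CR}), $e_1\xi$ and $e_2\xi$ belong to $I_{\nu+1}$. Thus $e_1$ and $e_2$
map $I_j$ into $I_{j-1}$ for $j\le\nu+1$, and derivatives of $w$ of order at
most $\nu$ along these fields can be computed at $p$ from $w_\nu\eta^\nu$.
Those of order less than $\nu$ vanish, while
\begin{equation}
X^\nu w\neq0\,,\qquad e_1^\nu w\neq0\,,\qquad\bar XX^{\nu-1}w=0
\qquad\text{at }p\,.\label{words}
\end{equation}
Consequently, all points of $\cN$ near $p$ are string points of multiplicity at
most $\nu$. Those of multiplicity $\nu$ lie on the zero set of $X^{\nu-1}w$,
which by (\ref{words}) is a smooth curve transverse to $\ker k$. Its lift to
spacetime is tangent to the null vector $V$ and to a vector not orthogonal to
$V$, so it is a timelike two-surface.

Let $\cK$ be the union of the fronts. We have just seen that it is the set
where $w$ and all its derivatives along $e_1,e_2$ vanish, so it is closed. On
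an integral curve of $e_1$ or $e_2$, the points of $\cK$ form a set that is
both closed and open. Hence the flows of these fields preserve $\cK$, and a
front cannot end. The interior of $\cN$ coincides with the interior of $\cK$,
so the flows preserve this interior and its boundary too.

Now let $H\subset\cN$ be a hypersurface of spacetime that does not meet the
interior of $\cN$. It must be tangent to $V$, since otherwise the flow of $V$
would sweep out an open subset of $\cN$. It thus projects to a surface in
$\cB$. Suppose that this surface is transverse to $\ker k$ somewhere. Through
each nearby point $p$ it then meets $\Delta_p$ in a curve of zeros of $w$, so
$p\in\cK$ by (\ref{alt}). The flows of $e_1,e_2$ now fill an open subset of
$\cN$, which is a contradiction. Hence $H$ is a front.

\subsection{Fronts with Compact Sections}\label{compact}

Consider a front on which $\dd w=0$. This includes every front in the closure
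of the interior of $\cN$. Equation (\ref{R2}) gives $\phi_1=-\lambda\kappa$
there, so that $\psi=-2\lambda\kappa m$ on the front. From (\ref{ds}) and
(\ref{R4}) we find
\begin{equation}
\dd(\bar\mu\,m)=\lambda\,(4\kappa^2+|\mu|^2)\,\bar m\wedge m
=\lambda\,(1+3\kappa^2)\,\bar m\wedge m\label{stokes}
\end{equation}
on the front. Given a spacelike cross-section, take $n$ orthogonal to it. The
remaining freedom multiplies $m$ and $\mu$ by the same phase, so $\bar\mu m$ is
globally defined on the section. The right-hand side of (\ref{stokes}) is a
nowhere vanishing multiple of the area form. By Stokes' theorem the section
cannot be compact without boundary. We summarize this section as follows.

\begin{result}\label{res2}
For any smooth BPS solution:
\begin{enumerate}
\item Every point of $\cN$ either lies on a front or is a string point of
finite multiplicity.
\item The union of the fronts is closed, and fronts do not end. The interior of
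$\cN$ and the boundary of this interior are unions of fronts.
\item Near a string point of multiplicity $\nu$, the multiplicity is at most
$\nu$, and the points where it equals $\nu$ lie on a smooth timelike
two-surface. If $\nu=1$, this surface is all of $\cN$ near the point.
\item A hypersurface contained in $\cN$ and disjoint from its interior is a
front. In particular there are no evanescent ergosurfaces.
\item On a front with a closed spacelike cross-section, $\dd w$ does not vanish
identically. Such a front cannot bound a lightlike region.
\end{enumerate}
\end{result}

\section{The General Analytic Solution}\label{analytic}

\subsection{Solution of the Constraints}

Consider an analytic solution and any point of it. Through this point choose an
analytic timelike hypersurface $\Sigma$ tangent to $V$, with unit normal $N$.
On $\Sigma$ there is locally a function $v$ with $V(v)=1$ and null gradient.
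Indeed, this is a first order equation on $S=\Sigma/V$ whose characteristic
direction, the projection of $\nabla v$, is nonzero; a null $\nabla v$ parallel
to $V$ would give $V(v)=0$. We take $n(N)=0$ and $n=\dd v$ on $\Sigma$, and fix
the phase of $m$ by $\im m=N^\flat$. The pull-back of $m$ to $\Sigma$ is then
real. We can choose coordinates $(u,x)$ on $S$, and a gauge, such that
\begin{equation}
k=L\,\dd u\,,\qquad m=\dd x+b\,\dd u\,,\qquad a=c\,\dd u\,,\qquad L>0\,.
\end{equation}
For a one-form on $S$ we write $\chi=\chi_mm+\chi_kk$, so that $\chi_m=\chi_x$
and $\chi_k=(\chi_u-b\chi_x)/L$.

We now pull back the equations of Result \ref{res1} to $S$. Equations
(\ref{R3}) and (\ref{R4}) say that
\begin{equation}
\chi_k=ih\,,\qquad\chi_m=-\frac{\p_xb}L-2i\omega_k\,,\label{chi}
\end{equation}
with $h$ an arbitrary real function. Put $q=\omega_x$, and note that $\omega_u$
and $\psi_u$ are read off from $\Xi_u=\p_uU\,U^{-1}-2i\lambda c\,s$. Then
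$\omega_k=(\omega_u-bq)/L$ and $\chi_m$ are known, and (\ref{R1}), (\ref{R2})
are solved successively by
\begin{equation}
\begin{aligned}
\phi_1&=-\lambda\kappa-\frac{\p_uw-b\,\p_xw}L\,,&
\psi_x&=\phi_1-\lambda\kappa-w\chi_m\,,\\
\phi_2&=\frac{\psi_u-b\,\psi_x}L+ihw\,,&
\phi_0&=\p_xw-2\lambda\re(\bar\mu w)-|w|^2\phi_2\,.
\end{aligned}\label{algebraic}
\end{equation}
What is left is the $x$ component of (\ref{sXi}), together with (\ref{R5}) and
(\ref{R6}):
\begin{equation}
\begin{gathered}
\p_xU=\mat{iq}{\psi_x}{-\bar\psi_x}{-iq}U\,,\\
\p_xL=4L\re(\lambda\mu+\bar w\phi_2)\,,\qquad\p_xc=L\im\phi_2\,.
\end{gathered}\label{xsys}
\end{equation}
The right-hand sides contain no $x$ derivative of the unknowns $U,L,c$, at most
one $u$ derivative, and no division by $w$. The Cauchy--Kovalevskaya theorem
therefore gives a unique local solution for arbitrary analytic data
\begin{equation}
w,\ b,\ h,\ q\quad\text{on }S\,,\qquad\quad U,\ L,\ c\quad\text{at }x=0\,,
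\label{data}
\end{equation}
with $w$ complex, $b,h,q,c$ real, $L>0$ and $U\in\mathrm{SU}(2)$.

The Gauss law imposes nothing more. By (\ref{H2}),
$\dd\cH=\lambda\,n\wedge\dd Z$ on $\Sigma$. Differentiating $Z$ with the help
of (\ref{ds}) and (\ref{R1})--(\ref{R5}), we find on $S$
\begin{equation}
\dd Z=-\big[2\im(\bar\mu w)\,(\im\chi_m+2\omega_k)
+4\kappa|w|^2\re\chi_k\big]\,m\wedge k\,,\label{dZ}
\end{equation}
which vanishes by (\ref{chi}).

\subsection{Construction of the Bosonic Fields and of the Killing Spinor}

Conversely, start from any data (\ref{data}) and solve (\ref{xsys}). On
$\Sigma=\mathbb R\times S$ define $\theta$, $\Omega$, $\cA$ and $\Psi$ as in
section \ref{regular}. The reversed argument given there does not use the
linear independence of $m$ and $\bar m$. Hence (\ref{torsion}), (\ref{mkse})
and $\dd\cA=-\im\cH$ hold as equations between forms on $\Sigma$.

Since $\theta$ is real, the real part of (\ref{torsion}) says that $\re\Omega$
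is the Levi-Civita connection of $-\det\theta$. We have $\theta(N)=iJ$, so a
second fundamental form is defined by $\theta(\nabla N)=-2(\im\Omega)J$. The
imaginary part of (\ref{torsion}) says that it is symmetric. Equation (\ref{H})
with $m$ replaced by $m+iN^\flat$ supplies the normal components of $\cF$. We
thus have Cauchy data for the Einstein--Maxwell equations, which obey the Gauss
law and carry a spinor that solves the tangential part of (\ref{kse}).

Take Gaussian coordinates, $\dd s^2=\dd y^2+g_{ij}\dd x^i\dd x^j$ with
$x^i=(v,u,x)$, and the gauge $\cA_y=0$. The equations $E_{ij}=0$ and
$\nabla^\mu\cF_{\mu i}=0$ form a Cauchy--Kovalevskaya system in $y$. They have
a unique analytic solution with these data, and it is independent of $v$. The
identity $\nabla^\nu\nabla^\mu\cF_{\mu\nu}=0$ propagates the Gauss law, so all
Maxwell equations hold and (\ref{contr}) applies.

On $\Sigma$ we have $[\sder_i,\sder_j]\epsilon=0$. The component $\nu=i$ of
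(\ref{contr}) then gives $[\sder_y,\sder_i]\epsilon=C_*E_{yi}\,\epsilon$, and
the component $\nu=y$ becomes
\begin{equation}
\big(E_{yy}\Gamma^y+2E_{yi}\Gamma^i\big)\epsilon=0\,.
\end{equation}
A vector that annihilates $\epsilon$ is null and orthogonal to $V$. Hence
$E_{yy}=E_{yi}=0$ at the points of $\Sigma$ where $w\neq0$. To reach the other
points, replace $w$ in (\ref{data}) by $w+\tau$, with $\tau$ a real constant.
All fields depend analytically on $\tau$, and $w+\tau\neq0$ on a dense set of
values of $(u,x,\tau)$. So $E_{y\mu}=0$ on all of $\Sigma$, even if
$w\equiv0$. The contracted Bianchi identity is a linear homogeneous
Cauchy--Kovalevskaya system for $E_{y\mu}$, and therefore $E_{\mu\nu}=0$
everywhere.

Extend the spinor off $\Sigma$ by $\sder_y\epsilon=0$. By (\ref{contr}), the
spinors $\Upsilon_i=\sder_i\epsilon$ obey
\begin{equation}
\Gamma^y\sder_y\Upsilon_i+\Gamma^j(\sder_j\Upsilon_i-\sder_i\Upsilon_j)=0\,.
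\end{equation}
They are analytic and vanish at $y=0$, so they vanish identically, and
$\epsilon$ is a Killing spinor. Its Killing vector agrees with $\p_v$ on
$\Sigma$ and hence everywhere. We have obtained

\begin{result}\label{res3}
Any analytic data (\ref{data}) determine, through (\ref{algebraic}) and
(\ref{xsys}), a local analytic BPS solution, unique up to diffeomorphisms and
gauge transformations. Every analytic BPS solution arises in this way near each
of its points, whatever the causal character of $V$.
\end{result}

The data contain five real functions of two variables, and the choice of
$\Sigma$ accounts for one. This matches the four Cauchy data of the two real
second order equations for the timelike class \cite{CCKM}.

\subsection{Examples}\label{examples}

By part 4 of Result \ref{res2} and analyticity, the solution is lightlike
precisely when $w=0$ on $S$. In that case $Z=-\kappa L\,\dd u$, and $\kappa L$
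depends only on $u$. The waves of \cite{CK} have $\kappa L\equiv0$, and the
second family of \cite{CCKMR} has $\kappa L\neq0$. Functions $\kappa L$ with
isolated zeros are also allowed.

For instance, take $w=q=0$, and at $x=0$ take $L=1$ and a constant $U$ with
$s=\sigma_1$. Then (\ref{xsys}) gives constant $U$, $L=e^{2x/\ell}$ and
$c\propto e^{-x/\ell}$. This is the gauge field of the travelling waves of
\cite{CK}, which is linear in the Poincar\'e coordinate. If also $b=h=c=0$,
then $\phi=0$ and $\Sigma$ is a totally geodesic AdS$_3$. The solution is
AdS$_4$,
\begin{equation}
\dd s^2=\dd y^2+\cosh^2\frac y\ell\,\big(\dd x^2-e^{2x/\ell}\dd u\,\dd v\big)\,,
\qquad\cF=0\,,\label{AdS}
\end{equation}
with a lightlike Killing spinor.

Since $e_1=\p_x$ on $S$, the choice $w=x^\nu$ produces string points of
multiplicity $\nu$, by (\ref{words}). The choice $w=u^j$ produces a front at
$u=0$, across which $V^2|_\Sigma$ has a zero of order $2j$. Thus both
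alternatives in (\ref{alt}) occur, with every multiplicity.

\section{The Mixed Case}\label{mixed}

For an analytic solution $\cN$ is either everything or nowhere dense. We now
show that this fails for smooth solutions. We shall take data $w$ that vanish
to infinite order at certain values of $u$. The difficulty is that the radius
of analyticity in $u$ tends to zero at these values, so that the domain
provided by Result \ref{res3} might shrink to nothing. A boost, of the kind
used in Penrose limits, shows that it does not.

\subsection{Choice of Data}

Fix an analytic lightlike solution, in the Gaussian coordinates of section
\ref{analytic}. Its fronts contain the $y$ lines, because $V_y=0$, and they
meet $\Sigma$ at constant $u$. They are therefore the level sets of $u$. Fix
also a complex analytic function $W(u,x)$ with $W(0,0)\neq0$. When we speak of
holomorphic extensions, real and imaginary parts are extended separately. For
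some $R_0\le1$, the data of the lightlike solution, $1/L(u,0)$ and $W$ are
holomorphic and bounded for $|u|,|x|<R_0$, and $|W|$ has a positive lower bound
for real arguments in this range.

Let $K\subset\mathbb R$ be any closed set containing $0$. Define $\delta=0$ on
$K$, and on each component $(u_-,u_+)$ of its complement let
\begin{equation}
\delta(u)=\exp\Big(-\frac1{u-u_-}-\frac1{u_+-u}\Big)\,,
\end{equation}
omitting a term if the endpoint is infinite. We keep all the data of the
lightlike solution, except that we set
\begin{equation}
w=\delta(u)\,W(u,x)\qquad\text{on }S\,.\label{wmixed}
\end{equation}
For $u_0\notin K$ with $|u_0|<R_0/2$, put $d=\operatorname{dist}(u_0,K)$ and
$r=d^2/2$. On the complex disc $|u-u_0|\le r$ we have $|u-u_\pm|\ge d/2$, and
so $|(\ln\delta)'|\le8/d^2$. Hence
\begin{equation}
|\delta(u)|\le e^4\,\delta(u_0)\,,\qquad\delta(u_0)\le e^{-1/d}\,.\label{delta}
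\end{equation}

\subsection{Uniform Estimates}

Change coordinates to $u'=(u-u_0)/r$ and $v'=rv$, boost the frame to $n'=rn$,
$l'=l/r$, and multiply the spinor by $r^{-1/2}$. This maps BPS solutions to BPS
solutions, and the data to
\begin{equation}
w'=w/r\,,\quad b'=rb\,,\quad h'=r^2h\,,\quad c'=rc\,,\quad
q'=q\,,\quad U'=U\,,\quad L'=L\,.\label{boost}
\end{equation}
One can also check directly that (\ref{chi})--(\ref{xsys}) are invariant. Only
$w$ acquires a negative power of $r$. We embed the new data in the family
\begin{equation}
w'=\tau\,\frac{\delta(u_0+ru')}{\delta(u_0)}\,W(u_0+ru',x)\,.
\end{equation}
The value $\tau=0$ gives the boosted lightlike solution, and (\ref{wmixed})
corresponds to
\begin{equation}
\tau=\tau_0\equiv\delta(u_0)/r\le2d^{-2}e^{-1/d}\,.
\end{equation}
By (\ref{delta}) and (\ref{boost}), all primed data and $1/L'(u',0)$ are
holomorphic on $|u'|<1$, $|x|<R_0$, $|\tau|<1$, with bounds that do not depend
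on $u_0$ or $K$.

In the proof of the Cauchy--Kovalevskaya theorem by majorants, the radius of
convergence and the bound on the solution depend only on the corresponding
quantities for the equation and the data. We apply this with $\tau$ as an extra
variable, first to (\ref{xsys}), then to the evolution in $y$, and finally to
the transport of the frame and of the spinor along $y$. For the frame we use
parallel transport. Let $P'$ stand for the components of $\theta'$, $\cA'$ and
$\Psi'$. It follows that there is a $\varrho>0$, independent of $u_0$ and $K$,
such that $P'$ is holomorphic and uniformly bounded, with nondegenerate
$\theta'$, for $|u'|,|x|,|y|,|\tau|<\varrho$.

Since $d\le|u_0|$, there is a $u_*>0$ such that $\tau_0<\varrho$ for all
$|u_0|<u_*$. The Schwarz lemma in $\tau$ gives
\begin{equation}
|P'(\tau_0)-P'(0)|\le C\tau_0\,.\label{schwarz}
\end{equation}
Undo the boost. We obtain a BPS solution $P$ on $|u-u_0|<\varrho r$,
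$|x|,|y|<\varrho$, whose size in $x$ and $y$ is independent of $u_0$. Solutions
belonging to different $u_0$ agree on overlaps, because they are analytic and
their Taylor series at $x=y=0$ are determined by the same data. They combine to
a solution on the set $u\notin K$, $|u|<u_*$, $|x|,|y|<\varrho/2$.

\subsection{The Mixed BPS Solutions}

Let $P_0$ denote the fields of the lightlike solution. Undoing the boost
multiplies components by at most $r^{-2}$, and by Cauchy's estimates each
derivative costs at most a factor of order $1/r$. From (\ref{schwarz}), any
derivative of order $j$ obeys, at $u=u_0$,
\begin{equation}
|\p^j(P-P_0)|\le C_j\,d^{-2j-6}\,e^{-1/d}\,.
\end{equation}
The right-hand side tends to zero faster than any power of the distance to $K$.
Setting $P=P_0$ for $u\in K$ therefore gives smooth fields, which agree with
$P_0$ to infinite order there. The field equations and the Killing spinor
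equation hold for $u\notin K$ by construction, and for $u\in K$ because they
hold for $P_0$.

It remains to show that $V$ is timelike for $u\notin K$. The function $w'$
vanishes identically at $\tau=0$. Thus (\ref{schwarz}) gives $|w'|\le C\tau_0$
on the polydisc, and $|\p_yw'|\le C\tau_0$ for $|y|<\varrho/2$. At $u'=y=0$ we
have $|w'|=\tau_0|W|$. Hence $w\neq0$ for $|y|<y_*$, with $y_*>0$ independent
of $u_0$ and $K$. This proves our last result.

\begin{result}\label{res4}
Let an analytic lightlike BPS solution be given near a point, with fronts
labelled by $u$ and the point at $u=0$. Let $W$ be an analytic function on $S$
that does not vanish at the point. There is a neighbourhood of the point on
which, for every closed set $K\subset\mathbb R$ containing $0$, there exists a
smooth BPS solution with the following properties. It has $w=\delta\,W$ on
$\Sigma$. It agrees with the given solution to infinite order on
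$\{u\in K\}$. Its Killing vector is null on $\{u\in K\}$ and timelike
everywhere else.
\end{result}

Take the background (\ref{AdS}), $W=i$ and $K=(-\infty,0]\cup[u_1,\infty)$ with
$0<u_1<u_*$. The solution is exactly AdS$_4$ for $u\le0$ and for $u\ge u_1$,
and belongs to the timelike class in between. The slab is not a piece of
AdS$_4$, since $i_V\cF=-\dd\delta$ on $\Sigma$. If instead $K$ is a Cantor set,
the solution has uncountably many degenerate Killing horizons and is timelike
on a dense set.

In general the mixed character cannot be removed by choosing another Killing
spinor. A generic travelling wave has only one complex Killing spinor
\cite{CCKM}. Use it as the background, and let both $K$ and its complement
contain an interval inside the neighbourhood. A Killing spinor is determined by
its restriction to an open set, so the resulting solution also has only one.
It is exactly one quarter BPS, and its Killing vector is null on one open set
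and timelike on another.

\section{Final Remarks}\label{final}

Apart from section \ref{compact} and the examples, we never used
$\lambda\neq0$. Results \ref{res1}, \ref{res3} and \ref{res4}, and the first
four parts of Result \ref{res2}, therefore hold in the ungauged theory as well.
Tod's two classes \cite{Tod} can likewise be joined smoothly. In the gauged
theory, the consistent truncation of \cite{GV} lifts the slab solutions to
smooth supersymmetric backgrounds of eleven-dimensional supergravity that
coincide with a Freund--Rubin vacuum outside the slab.

Our existence results are local, although the solutions extend along the whole
of each orbit of $V$. Part 5 of Result \ref{res2} shows that a black hole
horizon with compact sections cannot separate a timelike region from a
lightlike one. We do not know whether mixed solutions with complete noncompact
fronts and a regular conformal boundary exist.

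Results \ref{res1} and \ref{res2} cover all smooth solutions, but the
parametrization in Result \ref{res3} assumes analyticity, and we have not shown
that every mixed solution is of the form constructed above. Result \ref{res4}
proves that analyticity can fail at a front. Whether it can fail at a string
point is open.

\appendix

\section{Conventions}\label{conv}

For a vector $Y$ we represent Clifford multiplication and the spinor by
\begin{equation}
\Gamma(Y)=\mat0{\theta(Y)}{-\tilde\theta(Y)}0,\qquad
\epsilon=\begin{pmatrix}\alpha\\-J\bar\beta\end{pmatrix},\qquad
J=\mat01{-1}0.
\end{equation}
Then $\Gamma(Y)^2=-\det\theta(Y)=Y^2$. The spin connection acts as
$\diag(\Omega,-\Omega^\dagger)$, and $\phi$ is defined by
$\frac i4\cF_{ab}\Gamma^{ab}=\diag(\phi,\phi^\dagger)$. Taking the trace of
this relation with $\Gamma_{ab}$ gives $\cF=-\im\cH$, where
$\cH=-\frac12\tr(\phi\,\theta\wedge\tilde\theta)$ is the form (\ref{H}). We
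have $J\tilde\theta=\bar\theta J$, and $JM^\dagger=-\bar MJ$ for traceless $M$.
With these identities the two halves of (\ref{kse}) become
\begin{equation}
\begin{aligned}
\dd\alpha+\Omega\alpha-2i\lambda\cA\,\alpha&=(\lambda+\phi)\,\theta J\bar\beta\,,\\
\dd\beta+\Omega\beta+2i\lambda\cA\,\beta&=(\lambda-\phi)\,\theta J\bar\alpha\,.
\end{aligned}
\end{equation}
These are the columns of (\ref{mkse}) for $\Psi=(\alpha,\beta)$. The Dirac
current of $\epsilon$ is a constant multiple of the vector with components
$\alpha\alpha^\dagger+\beta\beta^\dagger=\Psi\Psi^\dagger$.

\section{Zeros of $w$ on a Disc}\label{dbar}

Let $w$ be smooth near $\eta=0$, with $w(0)=0$ and
$|\p_{\bar\eta}w|\le C\,M(|\eta|)$. We prove (\ref{alt}).

If $w$ vanishes to finite order $\nu$, then $\p_{\bar\eta}w=O(|\eta|^\nu)$. The
leading Taylor polynomial of $w$ is therefore holomorphic, and equals
$w_\nu\eta^\nu$.

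Suppose that $w$ vanishes to infinite order, and fix a small radius $r$ with
$8Cr\le1$. For each $j$ the function $w/\eta^j$ is smooth. Let $M_j$ be the
maximum of its modulus on $|\eta|\le r$. Then $M(t)\le M_jt^j$, and so
$|\p_{\bar\eta}(w/\eta^j)|\le CM_j$. Let $G$ be the Cauchy transform of
$\p_{\bar\eta}(w/\eta^j)$ over the disc. The integral of $1/|\eta-\eta'|$ over
the disc is at most $2\pi r$, hence $|G|\le2rCM_j$. The function $w/\eta^j-G$
is holomorphic, and the maximum principle gives
\begin{equation}
M_j\le r^{-j}M(r)+4rCM_j\le r^{-j}M(r)+\frac12M_j\,.
\end{equation}
Thus $|w(\eta)|\le2M(r)\,(|\eta|/r)^j$ for every $j$, and $w=0$ for $|\eta|<r$.

\end{document}
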